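\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\add}{\opname{add}}
\newcommand{\den}{\opname{den}}
\newcommand{\crv}{\opname{cr}}
\newcommand{\rankv}{\underline{\opname{rank}}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ct}{\mathcal{T}}

\begin{document}

\title[The denominator theorem for cluster tubes]{A short proof of the denominator theorem for cluster tubes and of its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the denominator theorem of Fu, Geng and Liu for cluster tubes, and of the linear independence of the denominator vectors of a cluster in types $\mathrm{A}$, $\mathrm{B}$ and $\mathrm{C}$, for every initial seed. The first follows from a counting identity for disjoint chords of a circle. The second follows from an elimination with one step for each triangle of a triangulation. We also recover their theorems on rank vectors and $c$-vectors.
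\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
A cluster variable is a Laurent polynomial in the initial cluster, and the exponents of its denominator form its \emph{denominator vector}. A recurring problem is to read this vector from a category. Buan, Marsh and Vatne \cite{BMV} used a polygon to match the indecomposable rigid objects of a cluster tube with the cluster variables of type $\mathrm{B}$ or $\mathrm{C}$. Fu, Geng and Liu \cite{FGL} showed that, in type $\mathrm{C}$, this matching takes rank vectors to denominator vectors. They deduced that the denominator vectors of a cluster are linearly independent in types $\mathrm{A}$, $\mathrm{B}$ and $\mathrm{C}$.

Their proof of the first result examines factorizations of morphisms, region by region, in the Auslander--Reiten quiver. Their proof of the second uses $\tau$-tilting theory, theorems on endomorphism rings and Cartan determinants for gentle algebras, and a duality for denominator vectors.

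Other routes are available. Denominator vectors were described as crossing numbers by Fomin, Shapiro and Thurston for surfaces \cite[Theorem 8.6]{FST}, and by Ceballos and Pilaud for the classical types, by way of compatibility degrees \cite{CP}. Linear independence is then contained in the theorem that crossing vectors support a complete simplicial fan. This is due to Santos in type $\mathrm{A}$ \cite[Section 5]{CSZ} and to Manneville and Pilaud in types $\mathrm{A}$, $\mathrm{B}$, $\mathrm{C}$ \cite{MP}; their proofs construct a linear dependence for every flip. Fu and Geng \cite{FG1,FG2} later showed that denominator vectors distinguish cluster monomials in finite type. For the classical types they cut a multiset of arcs into segments and reconstruct it, in the tradition of \cite{Mosher}. The fan theorem and the theorem on monomials are stronger than linear independence, and we do not reprove them.

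The aim of this note is to reach the main theorems of \cite{FGL} directly from the polygon model. We use none of the results in the preceding paragraph and no lemma of \cite{FGL}.

\subsection{Main results}
Let $\cc$ be the cluster tube of rank $N=n+1\geq 2$, with suspension $\Sigma$. Fix a basic maximal rigid object $T=T_1\oplus\cdots\oplus T_n$, and put $\Gamma=\End_\cc(T)$ and $F=\Hom_\cc(T,-)$. Let $\ca_T$ and $\ca_{T,pr}$ be the cluster algebras of the exchange matrix $B_T$ with trivial and with principal coefficients. Let $M\mapsto\mathbb{X}_M$ be the bijection of \cite{BMV} that sends $\Sigma T$ to the initial cluster. Definitions are recalled in Section~\ref{s:prelim}. We prove the following four theorems, numbered as in \cite{FGL}.

\begin{theorem}\label{t:rank}
Non-isomorphic indecomposable $\tau$-rigid $\Gamma$-modules have distinct rank vectors and distinct dimension vectors.
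\end{theorem}

\begin{theorem}\label{t:indep}
In type $\mathrm{A}_n$, $\mathrm{B}_n$ or $\mathrm{C}_n$, for any initial seed, the denominator vectors of any cluster form a basis of $\Q^n$.
\end{theorem}

The central result is the denominator theorem.

\begin{theorem}\label{t:den}
If $M\notin\add\Sigma T$ is indecomposable and rigid, then
\[\den(\mathbb{X}_M)=\rankv F(M).\]
\end{theorem}

\begin{theorem}\label{t:c}
A vector is a positive $c$-vector of $\ca_{T,pr}$ if and only if it is the rank vector of an indecomposable $\tau$-rigid $\Gamma$-module.
\end{theorem}

There are two ideas. For Theorem~\ref{t:den} we check, as in \cite{FST}, that crossing numbers obey the recursion for denominators. The check needs no list of relative positions if one counts the chords that \emph{meet} an edge and then subtracts common endpoints (Lemma~\ref{l:four} and Proposition~\ref{p:den}). The same lemma computes the $c$-vectors. For Theorem~\ref{t:indep} we prove spanning rather than independence, using auxiliary vectors attached to the \emph{vertices} of the polygon, which can be solved for one at a time (Lemma~\ref{l:span}). We have not found this argument in the literature. Spanning passes to quotients, so types $\mathrm{B}$ and $\mathrm{C}$ need no further work.

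Section~\ref{s:prelim} states the results that we quote. Section~\ref{s:rank} computes rank vectors and proves Theorem~\ref{t:rank}. Theorems~\ref{t:den} and~\ref{t:indep} are proved in Section~\ref{s:den}, and Theorem~\ref{t:c} in Section~\ref{s:c}.

\subsection*{Convention}
We work over an algebraically closed field $K$ and write $D$ for $K$-duality. Polygons are regular and inscribed in an oriented circle, whose arcs are written as intervals. A \emph{chord} is a closed segment joining two distinct points of the circle. An \emph{edge} is a chord joining two vertices, so it is a boundary edge or a diagonal. Two distinct chords \emph{cross} if they meet inside the circle. A triangulation is identified with its set of diagonals.

\section{Preliminaries}\label{s:prelim}

\subsection{Recollection on the polygon models}\label{ss:polygon}
The reference is \cite[Sections 12.2 and 12.3]{FZ2}. In type $\mathrm{A}_n$, take an $(n+3)$-gon and put $\bar\delta=\delta$ for every edge $\delta$. In types $\mathrm{B}_n$ and $\mathrm{C}_n$, take a $2N$-gon and let $\bar\delta$ be the image of $\delta$ under the half-turn. Write $[\delta]$ for the set $\{\delta,\bar\delta\}$.

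The cluster variables $x_\delta=x_{\bar\delta}$ correspond to the orbits $[\delta]$ of diagonals. The clusters correspond to the \emph{symmetric} triangulations, those stable under $\delta\mapsto\bar\delta$, and a mutation flips one orbit. Put $x_\delta=1$ on boundary edges. In types $\mathrm{A}$ and $\mathrm{C}$, the flip in a quadrilateral with vertices $i,j,k,l$ in cyclic order has the exchange relation
\begin{equation}\label{e:ptolemy}
x_{ik}x_{jl}=x_{ij}x_{kl}+x_{jk}x_{li}.
\end{equation}
In type $\mathrm{B}$ there are two changes: the variable of a diameter is squared when it occurs on the right, and the flip of a diameter has the relation $x_{ik}x_{jl}=x_{ij}+x_{jk}$.

Let $\Delta$ be the initial triangulation, with orbits $[\gamma_1],\dots,[\gamma_n]$. Denominator vectors do not depend on the coefficients. They satisfy $\den(x_{\gamma_r})=-e_r$, and they satisfy the exchange relations with products replaced by sums and sums by componentwise maxima \cite[(7.6), (7.7)]{FZ4}.

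For a diagonal $\gamma$ and an edge $\delta$, let $(\gamma|\delta)$ be $1$ if they cross, $-1$ if they are equal, and $0$ otherwise. Define the \emph{crossing vector}
\[\crv(\delta)=\sum_{\gamma\in\Delta}(\gamma|\delta)\,e_\gamma\in\Q^\Delta .\]
Let $\pi:\Q^\Delta\to\Q^n$ be the linear surjection with $\pi(e_\gamma)=e_r$ for $\gamma\in[\gamma_r]$.

\subsection{Recollection on cluster tubes}\label{ss:tube}
Let $\ct$ be the tube of rank $N$. Its indecomposable objects are uniserial. For integers $i,j$ with $j-i\geq2$, let $M_{ij}$ be the one with composition factors $S_i,S_{i+1},\dots,S_{j-2}$ from the socle upwards, the simples being indexed modulo $N$. Then $M_{i+N,j+N}=M_{ij}$ and $\tau M_{ij}=M_{i-1,j-1}$. The cluster tube $\cc=\mathcal{D}^b(\ct)/\tau^{-1}\Sigma$ has the same indecomposables as $\ct$, and $\Sigma=\tau$ in $\cc$. Serre duality gives
\begin{equation}\label{e:hom}
\Hom_\cc(X,Y)=\Hom_\ct(X,Y)\oplus D\Hom_\ct(Y,\tau^2X),
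\end{equation}
naturally in $X,Y\in\ct$ \cite[Lemma 2.1]{BMV}.

Let $T_s^*\to U\to T_s\to$ and $T_s\to U'\to T_s^*\to$ be the exchange triangles at $T_s$. The $(r,s)$-entry of $B_T$ is the multiplicity of $T_r$ in $U$ minus its multiplicity in $U'$.

The bijection $\mathbb{X}$ is constructed as follows \cite[Section 3]{BMV}. The indecomposable rigid objects are the $M_{ij}$ with $j-i\leq N$. Reading $ij$ as a diagonal $\delta$ of the $2N$-gon indexes them as $M_\delta=M_{\bar\delta}$. Basic maximal rigid objects then correspond to symmetric triangulations. Choose $\Delta$ so that $\Sigma T_r=M_{\gamma_r}$. Then $B_T=B_{\Sigma T}$ is, up to sign, the type $\mathrm{C}$ exchange matrix of $\Delta$, and
\[\mathbb{X}_{M_\delta}=x_\delta .\]
(The matrices in \cite{BMV} are transposed and so have type $\mathrm{B}$; see \cite[Section 2]{ZZ}.)

A $\Gamma$-module is \emph{locally free} if, for each $r$, its component at the idempotent of $T_r$ is free over $\End_\cc(T_r)$. The $n$ ranks then form its \emph{rank vector}. For $F(M)$ these components are the spaces $\Hom_\cc(T_r,M)$.

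Finally, $F$ induces a bijection from the indecomposable rigid objects outside $\add\Sigma T$ to the indecomposable $\tau$-rigid $\Gamma$-modules \cite{CZZ,LX}. These modules are therefore the $F(M_\delta)$ with $\delta\notin\Delta$. This fact is needed only for Theorems~\ref{t:rank} and~\ref{t:c}.

\section{Rank vectors and crossings}\label{s:rank}

\subsection{Computation of rank vectors}
In this section the polygon has $2N$ vertices. The first lemma is known (cf.\ \cite{BMV,BM}); we include its proof.

\begin{lemma}\label{l:ext}
If $[\gamma]\neq[\delta]$, then $\dim\Ext^1_\cc(M_\gamma,M_\delta)=(\gamma|\delta)+(\bar\gamma|\delta)$.
\end{lemma}

\begin{proof}
Write $M_\gamma=M_{ij}$ and $M_\delta=M_{kl}$. The dimension of $\Hom_\ct(M_{ij},\tau M_{kl})$ is the number of non-zero quotients of $M_{ij}$ that embed in $M_{k-1,l-1}$. These are the $M_{k-1+s,\,j}$ with $s\in N\Z$ and $i<k+s<j<l+s$. By \eqref{e:hom},
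\[\Ext^1_\cc(M_{ij},M_{kl})=\Hom_\ct(M_{ij},\tau M_{kl})\oplus D\Hom_\ct(M_{kl},\tau M_{ij}).\]
Its dimension is thus the number of $s\in N\Z$ for which $\{i,j\}$ and $\{k+s,l+s\}$ strictly interlace. There is one such $s$ in $2N\Z$ if $\gamma$ crosses $\delta$, and none otherwise. The same holds for $N+2N\Z$ with $\bar\gamma$ in place of $\gamma$.
\end{proof}

\begin{proposition}\label{p:rank}
For a diagonal $\delta\notin\Delta$, the module $F(M_\delta)$ is locally free and $\rankv F(M_\delta)=\pi\crv(\delta)$.
\end{proposition}

\begin{proof}
Put $X=T_r$ and $M=M_\delta$. Since $\Hom_\cc(X,-)=\Ext^1_\cc(\Sigma X,-)$, Lemma~\ref{l:ext} gives
\begin{equation}\label{e:dim}
\dim\Hom_\cc(X,M)=(\gamma_r|\delta)+(\bar\gamma_r|\delta).
\end{equation}
The rotation of $\gamma_r$ by one step always crosses $\gamma_r$, and it crosses $\bar\gamma_r$ only if $\gamma_r=\bar\gamma_r$. So the lemma also shows that $\dim\End_\cc(X)$ is $2$ if $\gamma_r$ is a diameter and $1$ otherwise. In both cases the quotient of the two dimensions is $\sum_{\gamma\in[\gamma_r]}(\gamma|\delta)$, as required.

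It remains to check freeness when $\gamma_r$ is a diameter and $\Hom_\cc(X,M)$ is non-zero, hence of dimension $2$. Here $X$ has length $n$, so its top $S$ is the socle of $\tau^2X$. By \eqref{e:hom}, $S$ is a composition factor of $M$. As $M$ has length at most $n$, there is a map $f:X\to M$ onto the subobject with top $S$, and a map $g:M\to\tau^2X$ that embeds the quotient with socle $S$. Then $gf\neq0$. By naturality of \eqref{e:hom}, $f\epsilon\neq0$, where $\epsilon$ spans the radical $D\Hom_\ct(X,\tau^2X)$ of $\End_\cc(X)$. Hence $f$ freely generates $\Hom_\cc(X,M)$.
\end{proof}

\subsection{Rank vectors determine the modules}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
By \eqref{e:dim}, the rank vector and the dimension vector of $F(M_\delta)$ each determine $z=\crv(\delta)+\crv(\bar\delta)$. We recover $[\delta]$ from $z$.

Regard $\Delta$ as the edge set of its dual tree. Then $\crv(\delta)$ is the path between the first and last triangles $A\neq B$ traversed by $\delta$. This path determines $\delta$, whose endpoints are the vertices of $A$ and $B$ opposite the diagonals crossed. The boundary of $z$ modulo $2$ is $A+\bar A+B+\bar B$, and no triangle is fixed by the half-turn. If this boundary vanishes, then $B=\bar A$ and $\crv(\delta)=z/2$. Otherwise it determines the two orbits $\{A,\bar A\}$ and $\{B,\bar B\}$. Up to the half-turn there are then two candidate paths, from $A$ to $B$ and from $A$ to $\bar B$. Exactly one of them uses the diameter of $\Delta$, so $z$ distinguishes them.
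\end{proof}

\section{The denominator theorem and linear independence}\label{s:den}

\subsection{The denominator theorem}
For a function $\lambda$ on edges and four vertices $i,j,k,l$ in cyclic order, consider the relation
\begin{equation}\label{e:trop}
\lambda(ik)+\lambda(jl)=\max\{\lambda(ij)+\lambda(kl),\ \lambda(jk)+\lambda(li)\}.
\end{equation}
The next lemma is a form of the four-point condition for trees \cite{Buneman}. For chords that avoid the vertices it is the tropical Ptolemy relation for laminations (cf.\ \cite{FT}). We allow the chords to end at vertices.

\begin{lemma}\label{l:four}
Let $L$ be a finite set of pairwise disjoint chords, and let $m_L(\delta)$ be the number of its members that meet the edge $\delta$. Then $m_L$ satisfies \eqref{e:trop}.
\end{lemma}

\begin{proof}
Each member of $L$ bounds two open half-planes, and $|L|-m_L(\delta)$ is the number of these half-planes that contain $\delta$. For each half-plane, count the edges it contains in each of the pairs
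\[\{ik,jl\},\qquad\{ij,kl\},\qquad\{jk,li\}.\]
The three counts agree unless it contains exactly two of $i,j,k,l$. In that case the two vertices are consecutive, so one of the last two pairs gets $1$ and the other two pairs get $0$.

It suffices to show that the last two pairs do not both receive such an excess. If they did, then after a cyclic relabelling one half-plane would contain exactly $i,j$ and another exactly $j,k$. The first chord would join $[l,i)$ to $(j,k]$, and the second would join $[i,j)$ to $(k,l]$. Such chords are distinct and meet, a contradiction.
\end{proof}

Put $w(\delta)=2$ if the type is $\mathrm{B}$ and $\delta$ is a diameter, and $w(\delta)=1$ in all other cases. Let $W=\operatorname{diag}(w(\gamma_1),\dots,w(\gamma_n))$. We obtain the crossing formula of \cite{FST,CP} in the three types at once.

\begin{proposition}\label{p:den}
For every diagonal $\delta$ we have $w(\delta)\den(x_\delta)=W\pi\crv(\delta)$.
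\end{proposition}

\begin{proof}
For a diagonal $\gamma$ and an edge $\delta$,
\[(\gamma|\delta)=m_{\{\gamma\}}(\delta)-\#\{\text{common endpoints of $\gamma$ and $\delta$}\}.\]
So the $r$-th coordinate of $\pi\crv(uv)$ is $m_{[\gamma_r]}(uv)-h(u)-h(v)$, where $h(u)$ counts the members of $[\gamma_r]$ ending at $u$. Distinct members of $[\gamma_r]$ are parallel, so Lemma~\ref{l:four} applies. The terms in $h$ change the three sums in \eqref{e:trop} by the same amount. Hence each coordinate of $W\pi\crv(\delta)$ satisfies \eqref{e:trop}.

By Section~\ref{ss:polygon}, each coordinate of $w(\delta)\den(x_\delta)$ satisfies \eqref{e:trop} at every mutation. (For the flip of a diameter in type $\mathrm{B}$, double the recursion and use $[ij]=[kl]$ and $[jk]=[li]$.) Both sides of the claimed formula depend only on $[\delta]$, vanish on boundary edges, and equal $-w(\gamma_r)e_r$ at $\gamma_r$. They agree everywhere by induction on the number of mutations.
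\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:den}]
Write $M=M_\delta$ with $\delta\notin\Delta$. In type $\mathrm{C}$ we have $w=1$, so Propositions~\ref{p:den} and~\ref{p:rank} give $\den(\mathbb{X}_M)=\pi\crv(\delta)=\rankv F(M)$.
\end{proof}

\subsection{Application to linear independence}
Number the vertices of the polygon $0,1,\dots,t$ in order, and view an edge $pq$ with $p<q$ as the interval $[p,q]$. A triangle $p<b<q$ has \emph{base} $pq$ and \emph{apex} $b$. In a triangulation, each diagonal and the edge $0t$ is the base of exactly one triangle, and each vertex other than $0,t$ is the apex of exactly one triangle. This is the classical encoding of a triangulation by a binary search tree.

\begin{lemma}\label{l:span}
For any two triangulations $\Delta,\Delta'$ of a polygon, the vectors $\crv(\delta)$ with $\delta\in\Delta'$ span $\Q^\Delta$.
\end{lemma}

\begin{proof}
For a vertex $v$, put
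\[f(v)=\sum_{pq\in\Delta,\ p<v<q}e_{pq}.\]
If $p<b<q$ is a triangle of $\Delta$, then $f(b)$ is the sum over the members of $\Delta$ containing $[p,q]$. Hence $f$ vanishes at the apex over $0t$, as well as at $0$ and $t$. For $pq\in\Delta$ we get
\begin{equation}\label{e:basis}
e_{pq}=f(b)-f(a),
\end{equation}
where $a\in\{p,q\}$ is the apex of the other triangle of $\Delta$ with side $pq$. Thus the $f(v)$ span $\Q^\Delta$.

Attach to an edge $ik$ with $k-i\geq2$ the triangle $p<b<q$ of $\Delta$ with the shortest base containing $[i,k]$. It is characterized by $p\leq i<b<k\leq q$. For a diagonal $ik$ we claim that
\begin{equation}\label{e:key}
\crv(ik)=\alpha\bigl(f(i)-f(b)\bigr)+\beta\bigl(f(k)-f(b)\bigr),
\end{equation}
where $\alpha,\beta\in\{0,1\}$ are not both zero, $\alpha=1$ if $p<i$, and $\beta=1$ if $k<q$. If $ik=pq$, this is \eqref{e:basis}. Otherwise $ik\notin\Delta$, and the members of $\Delta$ crossing $ik$ are of two kinds: those within $[p,b]$ having $i$ in their interior, and those within $[b,q]$ having $k$ in their interior. The first kind contributes $f(i)-f(b)$ if $p<i$ and nothing if $p=i$. The second kind is symmetric. This proves the claim.

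Let $V$ be the span of the $\crv(\delta)$ with $\delta\in\Delta'$. We show that $f(j)\in V$ for every triangle $i<j<k$ of $\Delta'$, by decreasing induction on $k-i$. Each of $i,k$ is $0$, $t$, or the apex of a triangle of $\Delta'$ with a longer base. So $f(i),f(k)\in V$. Let $p<b<q$ be attached to $ik$. Then $f(b)\in V$: it is zero if $ik=0t$, and otherwise we solve \eqref{e:key} for it. If $j=b$, we are done. If $b<j$, then $ij\in\Delta'$ has the same attached triangle and $j<q$, so \eqref{e:key} for $ij$ gives $f(j)\in V$. If $j<b$, use $jk$ in the same way. Hence $V$ contains every $f(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:indep}]
Let $\Delta'$ be the triangulation of the cluster. The map $W\pi$ is surjective. By Lemma~\ref{l:span} and Proposition~\ref{p:den}, the $n$ denominator vectors of the cluster span $\Q^n$.
\end{proof}

\section{The interpretation of $c$-vectors}\label{s:c}

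By Theorem~\ref{t:den}, Theorem~\ref{t:c} says that the positive $c$-vectors are the non-initial denominator vectors. Nakanishi and Stella \cite{NS} proved this in finite type. We derive it from Lemma~\ref{l:four}, following the description of $c$-vectors by shear coordinates in \cite{FT,NS}.

We need two more standard facts. First, in type $\mathrm{C}$ the relations \eqref{e:ptolemy} remain the exchange relations when the boundary variables $x_\delta=x_{\bar\delta}$ are kept as frozen variables. In every seed, the column of the extended exchange matrix at $[ik]$ is then the exponent vector of
\[\hat y_{ik}=\frac{x_{ij}x_{kl}}{x_{jk}x_{li}},\]
where $i,j,k,l$ is the quadrilateral around $ik$ (\cite[Section 12.3]{FZ2}, \cite[Section 5.5]{FWZ}). Reversing the circle negates these matrices, and we orient it so that the initial principal part is $B_T$. Second, the $\hat y$ obey the mutation rule for $Y$-seeds \cite[Proposition 3.9]{FZ4}. Read in the semifield $(\Q,\min,+)$, that rule is the mutation rule for a coefficient row of an extended exchange matrix \cite[Section 2]{FZ4}.

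Let $P^+$ be the set of members of $\Delta$ joining $(j,k]$ to $(l,i]$, and $P^-$ the set of those joining $(i,j]$ to $(k,l]$. A member of $P^+$ would cross a member of $P^-$, so one of these sets is empty.

\begin{lemma}\label{l:c}
In any seed of $\ca_{T,pr}$, the $c$-vector at $[ik]$ is
\[\pi\Bigl(\sum_{\gamma\in P^+}e_\gamma-\sum_{\gamma\in P^-}e_\gamma\Bigr).\]
\end{lemma}

\begin{proof}
Fix $r$, and let $L$ be $[\gamma_r]$ rotated backwards by half a step. Consider the homomorphism from subtraction-free rational functions to $(\Q,\min,+)$ that sends each initial or frozen variable $x_\delta$ to $-m_L(\delta)/2$. By Lemma~\ref{l:four} and induction on mutations, it does so for every $\delta$. Hence it sends $\hat y_{ik}$ to
\[\tfrac12\bigl(m_L(jk)+m_L(li)-m_L(ij)-m_L(kl)\bigr).\]
A member of $L$ meets two sides of the quadrilateral or none, so this number is the $r$-th coordinate of the stated vector. These coordinates therefore mutate as a coefficient row. In the initial seed no member of $\Delta$ crosses $ik$ or a side of its quadrilateral. So $P^+=\{ik\}$ and $P^-=\emptyset$, and the stated vectors form the identity matrix.
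\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:c}]
By Proposition~\ref{p:rank} and Lemma~\ref{l:c}, it suffices to show that the non-empty sets $P^+$ are exactly the sets $\{\gamma\in\Delta:\gamma\text{ crosses }\delta\}$ for diagonals $\delta\notin\Delta$.

Given $\delta=jl\notin\Delta$ with $j+2\leq l\leq j+N$, take $i=j-1$ and $k=l-1$. The quadrilateral $i,j,k,l$ is centrally symmetric or lies in a closed half of the polygon. So it is the quadrilateral around $ik$ in some symmetric triangulation. Its set $P^+$ consists of the members of $\Delta$ crossing $\delta$, and is not empty.

Conversely, suppose that $P^+\neq\emptyset$. Its members do not cross, so there is one, $pq$, nearest to the arc $(k,l]$, and one, $p'q'$, nearest to $(i,j]$. Here $p,p'\in(j,k]$ and $q,q'\in(l,i]$. Let $pqa$ and $p'q'a'$ be the triangles of $\Delta$ on these diagonals that face the respective arcs. Then $a\in(k,l]$, since otherwise $pa$ or $aq$ would be a nearer member of $P^+$. Likewise $a'\in(i,j]$. Thus $\delta=aa'$ crosses every member of $P^+$. A member of $\Delta$ crossing $\delta$ crosses no side of the two triangles. It therefore joins $[p',p]$ to $[q,q']$ and lies in $P^+$.
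\end{proof}

\end{document}
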